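# An elementary proof of Bochi's theorem on an isolated Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochi constructed a continuous $\mathrm{SL}(2,\mathbb R)$-cocycle over the doubling map for which a Sturmian measure has a prescribed positive Lyapunov exponent, while all other ergodic measures have small exponents. His proof rests on an accessibility theorem of Avila, Bochi and Damanik. We give a short, self-contained proof that uses no perturbation theorem. The example is Herman's cocycle composed with a devil's staircase whose steps are displaced so that blocks of matrices cancel exactly. An appendix, not needed for this proof, shows that the other exponents can all be made zero, which answers a question of Bochi.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $Dx=2x$. All measures are Borel probability measures. For a continuous map $A:\mathbb T\to \mathrm{SL}(2,\mathbb R)$, write $A^{(n)}(x)=A(D^{n-1}x)\cdots A(x)$. The Lyapunov exponent of an ergodic $D$-invariant measure $\mu$ is
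$$
\lambda(A,\mu)=\lim_{n\to\infty}\frac1n\int\log\|A^{(n)}\|\,d\mu .
$$
It is also the $\mu$-almost everywhere limit of $\frac1n\log\|A^{(n)}(x)\|$.

**Theorem 1** (Bochi [4]). *Let $c>\varepsilon>0$, and let $\nu$ be the Sturmian measure with an arbitrary irrational parameter $\alpha$. There is a continuous map $A:\mathbb T\to\mathrm{SL}(2,\mathbb R)$ such that:*

(a) *$\lambda(A,\nu)=c$;*

(b) *$\lambda(A,\mu)\le\varepsilon$ for every ergodic $\mu\ne\nu$;*

(c) *$\lambda(A,\mu_k)\to0$ whenever ergodic measures $\mu_k\neq\nu$ converge weakly to $\nu$.*

**Previous work.** Kalinin [9] proved that, for Hölder cocycles over hyperbolic systems, the exponents of ergodic measures are approximated by those of periodic orbits. Backes, Rilho Lemos and Rocha [3] proved the same for cocycles with continuous invariant holonomies. Theorem 1 shows that continuity alone is not enough.

The only earlier proof of Theorem 1 that I know is Bochi's. He places Herman's cocycle on the Cantor set supporting $\nu$. He then invokes the main accessibility result of Avila, Bochi and Damanik [2]: a cocycle over an irrational rotation that is not uniformly hyperbolic is the endpoint of a path of cocycles conjugate to rotations. This path is slowed down and inserted, with a modulation, into the gaps of the Cantor set. The growth along each excursion through the gaps is bounded in terms of that excursion and the next one.

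**What is new.** We dispense with the accessibility theorem, the path of cocycles, its reparametrization, and the estimate linking consecutive excursions. Two observations replace them.

1. Any long product of Herman's matrices has a factor near its middle whose phase is almost $0$. A small shift of all the phases makes that phase exactly $0$, and the factors on its two sides then cancel. We therefore only need to shift the phase by a constant on each gap.
2. The endpoints of the gaps are not periodic, so small neighbourhoods of them have small measure for all invariant measures at once. Linear interpolation of the phase there restores continuity at negligible cost.

The use of Herman's cocycle over a Sturmian set, and the final Cauchy–Schwarz step, come from [4]. A form of the cancellation identity (1) also appears in [4, §2], where it serves only to rule out uniform hyperbolicity.

Section 2 proves the classical facts that we need, and Section 3 proves Theorem 1. We use only the ergodic theorems, the minimality and unique ergodicity of irrational rotations, and the mean value property of harmonic functions.

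## 2. Two classical ingredients

### Herman's cocycle

Define $s>0$ by $\cosh s=e^c$, and note that $s>c$. Let $R_\theta$ be the rotation by the angle $2\pi\theta$, and put
$$
H=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad J=R_{1/4},\qquad B(\theta)=H R_{\theta+1/4}H\quad(\theta\in\mathbb T).
$$
Then $\|B(\theta)\|\le e^s$. Since $HJH=J$, we have $B(0)=J$ and $B(\theta)JB(-\theta)=HR_{3/4}H=-J$. Multiplying from the middle outwards gives
$$
B(r\alpha)\cdots B(\alpha)\,B(0)\,B(-\alpha)\cdots B(-r\alpha)=(-1)^rJ\qquad(r\ge0).\tag{1}
$$

The example and the lower bound in the next lemma are due to Herman [7, 8]. The equality is due to Avila and Bochi [1].

**Lemma 2.** $\displaystyle\int_{\mathbb T}\log\|B(\theta+(n-1)\alpha)\cdots B(\theta)\|\,d\theta=nc+O(1)$.

*Proof.* Conjugating by $H$ changes the integral by $O(1)$ and replaces $B(\theta)$ by $H^2R_{\theta+1/4}$. In the orthonormal basis $(1,\mp i)/\sqrt2$ of $\mathbb C^2$, the matrix $H^2R_{\theta+j\alpha+1/4}$ equals, up to a scalar of modulus one,
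$$
\begin{pmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{pmatrix}
\begin{pmatrix}\omega_jz&0\\0&1\end{pmatrix},
\qquad z=e^{4\pi i\theta},\quad \omega_j=-e^{4\pi ij\alpha}.
$$
Let $(p_n,q_n)$ be the second column of the product of the first $n$ of these matrices, with $(p_0,q_0)=(0,1)$. These are polynomials in $z$, and $q_n(0)=(\cosh s)^n=e^{nc}$. For $|z|\le1$, induction gives
$$
|q_{n+1}|^2-|p_{n+1}|^2=|q_n|^2-|zp_n|^2\ge1 .
$$
So $q_n$ has no zero in the closed unit disc, and the mean of $\log|q_n|$ over the unit circle is $nc$.

For $|z|=1$, the product is a scalar of modulus one times a matrix of the form $\left(\begin{smallmatrix}\bar q&p\\ \bar p&q\end{smallmatrix}\right)$, because every factor is. Its norm therefore lies between $|q_n|$ and $2|q_n|$. ∎

### The Sturmian measure

The following description is standard; see [6] or [4, §3]. Put
$$
F(\theta)=\sum_{n\ge0}2^{-n-1}\lfloor\theta+n\alpha\rfloor\qquad(\theta\in\mathbb R).
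$$
This function is right-continuous and strictly increasing. Its discontinuities are jumps of size $2^{-n-1}$ at the points of $\mathbb Z-n\alpha$, for $n\ge0$. Moreover,
$$
F(\theta+1)=F(\theta)+1,\qquad 2F(\theta)=\lfloor\theta\rfloor+F(\theta+\alpha).
$$
So $F$ induces a map $F:\mathbb T\to\mathbb T$ with $D(F(\theta))=F(\theta+\alpha)$. The *Sturmian measure with parameter $\alpha$* is $\nu=F_*\mathrm{Leb}$. It is invariant and ergodic, being a factor of an irrational rotation.

Let $I_n\subset\mathbb T$ be the open arc skipped by the jump at $-n\alpha$. It has length $2^{-n-1}$ and right endpoint $F(-n\alpha)$. These *gaps* are disjoint, and
$$
D(I_{n+1})=I_n\qquad(n\ge0).\tag{2}
$$
The set $K=\mathbb T\setminus\bigcup_n I_n$ consists of $F(\mathbb T)$ and the left endpoints of the gaps. In particular, $K$ is the closure of $F(\mathbb T)$.

Since $F$ is strictly increasing, its inverse extends to a continuous map $h:\mathbb T\to\mathbb T$, the devil's staircase, with
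$$
h\circ F=\mathrm{id},\qquad h=-n\alpha\ \text{ on }\overline{I_n}.
$$
Thus $h_*\nu=\mathrm{Leb}$, and so $\nu(\overline{I_0})=0$.

**Lemma 3.** *We have $D(K)\subset K$, and $h\circ D=h+\alpha$ on $K$. The set $K$ contains no periodic point, and $\mu(K)=0$ for every ergodic $\mu\ne\nu$.*

*Proof.* The first two assertions hold on $F(\mathbb T)$ and pass to its closure. They exclude periodic points, since $\alpha$ is irrational.

Suppose that $\mu$ is ergodic and $\mu(K)>0$. Then $\mu(K)=1$, so $h_*\mu$ is invariant under the rotation and hence equals $\mathrm{Leb}$. In particular, $\mu$ has no atoms. Since $F\circ h=\mathrm{id}$ on $K$ outside a countable set, $\mu=F_*h_*\mu=\nu$. ∎

## 3. Proof of Theorem 1

Put $\delta=\varepsilon/(8s)<1$.

**Blocks.** We partition $\{0,1,2,\dots\}$ into consecutive blocks. If $a$ is the first integer not yet used, choose an integer $r\in[0,\delta\sqrt a\,]$ for which $(a+r)\alpha$ is closest to $\mathbb Z$. The next block is
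$$
\{m-r,\dots,m+r\},\qquad\text{where } m=a+r .
$$
For each $n$ in this block, let $\beta_n\in[-\frac12,\frac12)$ be congruent to $m\alpha$ modulo $1$.

Long orbit segments of an irrational rotation become dense, uniformly in the starting point. Hence $\beta_n\to0$.

**The cocycle.** Choose compact arcs $L_n\subset I_n$ so large that the margins $E_n=I_n\setminus L_n$ satisfy
$$
\mu(E_n)\le\delta^24^{-n}\qquad\text{for every invariant measure }\mu.\tag{3}
$$
This is possible because the endpoints of $I_n$ lie in $K$ and so are not periodic. Indeed, for each $N$, a non-periodic point has a neighbourhood $U$ such that $U,D^{-1}U,\dots,D^{-N}U$ are disjoint, and then $\mu(U)<1/N$ for every invariant $\mu$.

Let $u:\mathbb T\to\mathbb R$ equal $0$ on $K$ and $\beta_n$ on $L_n$, and interpolate linearly on the two arcs of each $E_n$. Since $\beta_n\to0$, the function $u$ is continuous. Define
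$$
\boxed{A(x)=B\big(h(x)+u(x)\big).}
$$

We have $A(D^jF(\theta))=B(\theta+j\alpha)$ for all $j\ge0$. So Lemma 2 gives $\lambda(A,\nu)=c$, which is (a).

**One descent.** By (2), the orbit of a point $x\in I_n$ begins by visiting $I_n,I_{n-1},\dots,I_0$. We call this orbit segment a *descent*, and we cut it according to the blocks.

If $j$ belongs to a block with centre $m$, then $A=B((m-j)\alpha)$ on $L_j$. Therefore *a passage through a whole block that avoids the margins contributes exactly the product (1), which has norm one*.

Every other step contributes a factor of norm at most $e^s$. Such steps are of two kinds.

* The block containing $n$ may be traversed only in part. This accounts for at most $2r\le2\delta\sqrt n$ steps.
* A visit to $E_j$ spoils the block containing $j$. This accounts for at most $2\delta\sqrt j+1\le 2j+1$ steps.

Writing $w=\sum_{j\ge0}(2j+1)\mathbf 1_{E_j}$, we obtain
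$$
\log\|A^{(n+1)}(x)\|\le 2s\delta\sqrt{n+1}+s\sum_{i=0}^{n}w(D^ix)\qquad(x\in I_n).\tag{4}
$$

**Averaging.** Let $\mu\ne\nu$ be ergodic. By (2), $\mu(E_j)\le\mu(D^{-j}I_0)=\mu(I_0)$. Taking the geometric mean of this bound and (3) gives
$$
\int w\,d\mu\le\sum_{j\ge0}(2j+1)\,2^{-j}\,\delta\sqrt{\mu(I_0)}=6\delta\sqrt{\mu(I_0)} .
$$

By Lemma 3, the orbit of $\mu$-almost every $x$ avoids $K$, and so is a concatenation of descents. Let the first $k$ descents have lengths $\ell_1,\dots,\ell_k$, with sum $t$. By Cauchy–Schwarz, $\sum_i\sqrt{\ell_i}\le\sqrt{kt}$. Summing (4) over these descents gives
$$
\frac1t\log\|A^{(t)}(x)\|\le2s\delta\sqrt{\frac kt}+\frac st\sum_{i<t}w(D^ix).
$$
Each descent visits $I_0$ exactly once. So Birkhoff's theorem gives $k/t\to\mu(I_0)$ as $k\to\infty$, and
$$
\lambda(A,\mu)\le2s\delta\sqrt{\mu(I_0)}+s\int w\,d\mu\le\varepsilon\sqrt{\mu(I_0)} .
$$
This proves (b). It also proves (c), because $\mu_k\to\nu$ implies $\limsup_k\mu_k(I_0)\le\nu(\overline{I_0})=0$. ∎

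## Appendix. The other exponents can all be zero

The proof of Theorem 1 is complete, and nothing below is needed for it. Bochi [4, §5] asks whether a continuous cocycle over an expanding or hyperbolic map can have exactly one ergodic measure with nonzero exponents. Combining the two observations above with a limiting argument shows that it can. We do not address his further question about trivial periodic data.

**Theorem 4.** *For every $c>0$ and every irrational $\alpha$, there is a continuous $A:\mathbb T\to\mathrm{SL}(2,\mathbb R)$ with $\lambda(A,\nu)=c$ and $\lambda(A,\mu)=0$ for every ergodic $\mu\ne\nu$.*

Fix a left-invariant Riemannian distance $d$ on $\mathrm{SL}(2,\mathbb R)$. It is complete, so closed balls are compact and shortest paths exist. A *cocycle* will mean a continuous map $\mathbb T\to\mathrm{SL}(2,\mathbb R)$. Put
$$
\Lambda(A)=\lim_{n\to\infty}\frac1n\max_x\log\|A^{(n)}(x)\|,\qquad \rho(A)=\max_{x\in K}d\big(A(x),B(h(x))\big).
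$$

The first lemma adapts an argument of Bochi and Navas [5] to a non-invertible base and to small, rather than zero, growth rates.

**Lemma 5.** *For every $\eta>0$ there is $\tau>0$ with the following property. If $\Lambda(A)<\tau$, then some cocycle $A'$ satisfies $\Lambda(A')=0$ and $d(A',A)<\eta$ everywhere.*

*Proof.* Suppose $\Lambda(A)<\tau$, and choose $N\ge1$ with $\|A^{(N)}\|^2\le\tau e^{2\tau N}$ everywhere. Define positive definite quadratic forms, continuous in $x$, by
$$
Q_x(v)=\sum_{n\ge0}e^{-2\tau|n-N|}\,|A^{(n)}(x)v|^2,\qquad P_x(v)=Q_{Dx}(A(x)v).
$$
A matrix in $\mathrm{SL}(2,\mathbb R)$ has the same norm as its inverse. So the term $n=0$ of $Q_x$ is at most $\tau$ times the term $n=N$. Passing from $Q_x$ to $P_x$ deletes the term $n=0$ and multiplies each other term by $e^{\pm2\tau}$. Hence $e^{-2\tau}P_x\le Q_x\le e^{3\tau}P_x$.

Identify the forms with symmetric matrices, and let
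$$
S=P^{-1/2}\big(P^{1/2}QP^{1/2}\big)^{1/2}P^{-1/2}.
$$
This matrix is symmetric, positive definite and continuous in $x$, and $P(Sv)=Q(v)$. Taking $v$ to be an eigenvector shows that the eigenvalues of $S$ lie in $[e^{-2\tau},e^{2\tau}]$. Thus $A'=AS/\sqrt{\det S}$ is $\eta$-close to $A$, provided $\tau$ is small in terms of $\eta$ alone.

Finally, $Q_{Dx}(A(x)S(x)v)=Q_x(v)$. So the products of $AS$ along orbits, and their inverses, are uniformly bounded. The same then holds for $A'$. ∎

**Lemma 6.** *Let $\Lambda(A)=0$, let $W\supset K$ be open, and let $\eta>0$. There is a cocycle $A'$ with $\Lambda(A')=0$ such that*
$$
\rho(A')<\eta,\qquad d(A',A)<\eta\ \text{ outside }W,\qquad d(A',A)<\rho(A)+\eta\ \text{ everywhere}.
$$

*Proof.* Since $\eta$ is arbitrary, Lemma 5 shows that it suffices to obtain the three inequalities with $\Lambda(A')$ arbitrarily small. Fix $\tau>0$.

*Step 1: over the rotation.* Choose a short arc $Z=[-\zeta,\zeta]$ such that shifting the phase by at most $\zeta$ moves $B$ by less than $\eta$. There is $\ell$ such that every orbit segment of the rotation of length $\ell$ meets $Z$.

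Take a Rokhlin tower of almost full measure and of height $2r+\ell$, with $r$ much larger than $\ell$. Each orbit segment climbing the tower contains a subsegment of length $2r+1$ centred in $Z$; select the first one. The selected centres form a set $G\subset Z$ whose translates $G+j\alpha$, $|j|\le r$, are disjoint and have total measure greater than $1-\tau/s$. Passing to a compact subset and enlarging it slightly, we may take $G$ to be a finite union of closed arcs.

Choose a continuous $\psi:\mathbb T\to Z$ with $\psi(\theta+j\alpha)=\theta$ for $\theta\in G$ and $|j|\le r$. Put $B'(\theta)=B(\theta-\psi(\theta))$, so that $d(B',B)<\eta$. Each full passage through the translates of $G$ contributes the product (1). By uniform equidistribution, there is a constant $C$ such that
$$
\log\|B'(\theta+(n-1)\alpha)\cdots B'(\theta)\|\le\tau n+C\qquad\text{for all }\theta,n.\tag{5}
$$

*Step 2: gluing.* The compact sets $V=\mathbb T\setminus(I_0\cup\dots\cup I_M)$ decrease to $K$ as $M\to\infty$. So for large $M$ we have $V\subset W$, and $d(B'\circ h,A)<\rho(A)+\eta$ on $V$.

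Let $L$ be a union of compact arcs, one in each of $I_0,\dots,I_M$, and let $E=\mathbb T\setminus(V\cup L)$. The endpoints of the gaps lie in $W$ and are not periodic. We can therefore take $L$ so large that $E\subset W$, and that no orbit returns to the same one of the $2M+2$ arcs of $E$ in fewer than $M^2$ steps.

Put $A'=B'\circ h$ on $V$ and $A'=A$ on $L$. On each arc of $E$, let $A^{-1}A'$ follow a shortest path between its two end values, one of which is the identity. The three required inequalities then hold.

Cut an orbit segment of length $n$ into maximal runs in $V$, maximal runs in $L$, and single visits to $E$. An orbit can leave $V$ only by entering $I_M$, and its visits to $I_M$ are more than $M$ steps apart. So there are at most $n/M+O_M(1)$ runs in $V$. There are at most $4n/M+O_M(1)$ visits to $E$, and hence at most $10n/M+O_M(1)$ pieces in all.

A piece of length $p$ contributes at most $\tau p+C'$ to the logarithm of the norm, with $C'$ independent of $M$. On $V$ this follows from (5), because $h\circ D=h+\alpha$ there. On $L$ it follows from $\Lambda(A)=0$, and on $E$ from $d(A',A)<\rho(A)+\eta$. Thus $\Lambda(A')\le\tau+10C'/M<2\tau$ for large $M$. ∎

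*Proof of Theorem 4.* Start with $A_1=\mathrm{Id}$ and $\eta_0=1$. Given $A_k$ with $\Lambda(A_k)=0$, choose $m_k$ such that $\log\|A_k^{(m_k)}\|<m_k/k$ everywhere. Choose $0<\eta_k\le\eta_{k-1}/2$ so small that this inequality survives when each of the $m_k$ factors is moved by at most $4\eta_k$.

Let $U_k$ be the open $1/k$-neighbourhood of $K$, and put $W_k=\bigcap_{i=0}^{m_k}D^{-i}U_k\supset K$. Apply Lemma 6 to $(A_k,W_k,\eta_k)$ to obtain $A_{k+1}$.

For $j\ge2$ we have $d(A_{j+1},A_j)<\eta_{j-1}+\eta_j$ everywhere. So $A_k$ converges uniformly to a cocycle $A$ with $\rho(A)=0$, and Lemma 2 gives $\lambda(A,\nu)=c$. Outside $W_k$,
$$
d(A,A_k)\le\eta_k+\sum_{j>k}(\eta_{j-1}+\eta_j)\le4\eta_k .
$$
If $D^{m_k}x\notin U_k$, then none of $x,\dots,D^{m_k-1}x$ lies in $W_k$, and so $\log\|A^{(m_k)}(x)\|<m_k/k$. For an ergodic $\mu\ne\nu$, subadditivity and invariance now give
$$
0\le\lambda(A,\mu)\le\frac1{m_k}\int\log\|A^{(m_k)}\|\,d\mu\le\frac1k+\mu(U_k)\max\log\|A\| .
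$$
The right side tends to $0$, because $\mu(U_k)\to\mu(K)=0$. ∎
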